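# Many signals, self-sustained volatility and the lifetime of conventions in financial markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Wyart and Bouchaud, agents trade on the measured correlation between a signal and the price. Long lived conventions appear when the feedback strength $g$ exceeds one. We solve the nonlinear, discrete time model when the number $M$ of external signals grows with the memory time $T$. The trades prompted by each signal are then noise for all the others, and the market sets its own temperature. We prove that a collective transition occurs at $Mg^2=2T(1-g)$, hence always below $g=1$. The variance of returns is of order $1$ below this threshold, of order $\sqrt T$ at it, and of order $T$ above it. We obtain the exact constants, also for unequal couplings. For $g>1$ and $1\ll M\ll T$ we find the exact Arrhenius exponent of the lifetime of a convention, which is proportional to $T/M$. When $M$ is comparable to $T$, conventions last only as long as the memory itself.

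## I. Introduction

### A. Aim of the paper

Traders who act on a measured correlation can make it real. Wyart and Bouchaud [1] turned this observation into a model with a phase transition. For one signal, a Langevin approximation gave them a threshold $g=1$, two conventions above it, and a switching time exponential in the memory $T$. They also expressed the variance due to $M$ signals in terms of the $M$ estimated correlations, and suggested that it could be large. They did not determine the joint law of these estimates.

That law is shaped by a second feedback loop. Estimation errors cause trades, trades raise the volatility, and a higher volatility enlarges every estimation error. Our purpose is to close this loop exactly. For equal couplings, its gain is

$$\Lambda=\frac MT\,\frac{g^2}{2(1-g)},$$

with $\Lambda=\infty$ for $g\ge1$. If $\sigma^2$ is the variance without feedback, we prove the following as $T\to\infty$.

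| Regime | Variance of returns |
|---|---|
| $M\propto T$, $\Lambda<1$ | $\sigma^2/(1-\Lambda)$ |
| $M\propto T$, $\Lambda=1$ | $\sigma\sqrt{T/\Gamma}$, with $\Gamma$ explicit |
| $M\propto T$, $\Lambda>1$ | $\Theta^*T$, with $\Theta^*$ independent of $\sigma$ |

In the last regime the estimates obey the Langevin equation of [1] at a temperature $\Theta^*$ that stays positive however long the memory is. We also compute the lifetime of conventions in the range $1\ll M\ll T$, which connects this regime to that of [1].

### B. Relation with other work and organization of the paper

Rare escapes under constant gain learning have been studied by large deviations for a fixed number of parameters [2,3]. Learning with many predictors is known to cause apparent predictability [4] and excess volatility [5]. Here the learning is both high dimensional and self-referential.

With a linear demand, our recursion is a leaky least-mean-squares filter. The factor $1/(1-\Lambda)$ and the condition $\Lambda<1$ are then versions of classical results on misadjustment and mean-square stability [6,7]. The linear theory does not describe the state reached at or beyond the threshold.

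The closest mathematical work is that of Wang, Mattingly and Lu [8]. They derive nonlinear Fokker–Planck limits for online algorithms on finite time intervals, and our Eq. (15) is of this type. A self-consistent temperature also drives the Hébraud–Lequeux model [9].

A finite time limit leaves three problems open here:

- The limit equation always has a zero temperature solution, which must be excluded. We use a logarithmic Lyapunov function, an idea from stochastic persistence [10].
- The temperature might oscillate. The free energy used for double wells at fixed temperature [11] is not available, so we prove a comparison inequality between measures with two temperatures.
- The limit equation does not resolve the critical scale $\sqrt T$, which needs a separate analysis.

Section II defines the model. Section III establishes the transition, Section IV treats the quiet phase and the critical region, and Section V treats the lifetime of conventions.

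## II. Set up of the model

Let $\epsilon=1/T$ and $\alpha=1-\epsilon$. Denote by $x_{k,t}$ the change of the $k$-th indicator, by $r_t$ the return that follows it, and by $C_{k,t}$ the estimated correlation. The many-source model of [1] is

$$r_t=\omega_t+\sum_{k=1}^M g_k\,\phi(C_{k,t}x_{k,t}),\qquad C_{k,t+1}=\alpha C_{k,t}+\epsilon\,x_{k,t}r_t. \tag{1}$$

All the $x_{k,t}$ and $\omega_t$ are independent, with two fixed symmetric sub-Gaussian laws of variances $1$ and $\sigma^2>0$. Gaussian and binary signals are included. The couplings lie in a fixed interval $[0,\bar g]$.

The demand $\phi$ is odd, bounded and concave on $[0,\infty)$. It has bounded derivatives of all orders, and $\phi(u)=u-hu^3+O(u^5)$ with $h>0$. An example is $\tanh$. Define

$$m(c)=E[x\phi(cx)]=c-\gamma c^3+O(c^5),\qquad v(c)=E[\phi(cx)^2]=c^2-2\gamma c^4+O(c^6),$$

where $\gamma=hE[x^4]$. On $c>0$ both functions are bounded and nondecreasing, and $m$ is concave. The ratios $m/c$ and $v/c^2$ decrease strictly from $1$ to $0$. In particular $0\le cv'\le2v$, and $v$ is comparable to $\min(c^2,1)$.

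The drift of one estimate is $b_g(c)=gm(c)-c$. Let $C^*$ be its largest zero, which is positive exactly when $g>1$. The potential is $V_g(c)=-\int_{C^*}^c b_g$. We write $\langle\cdot\rangle_{g,\theta}$ for the average with weight $e^{-2V_g/\theta}$.

The conditional variance of the return and the *temperature* are

$$S_t=\sigma^2+\sum_k g_k^2\,v(C_{k,t}),\qquad \Theta_t=\epsilon S_t.$$

In Sections III and IV we let $T\to\infty$ and assume that

$$\nu_T=\epsilon\sum_k g_k^2\,\delta_{g_k}\longrightarrow\nu$$

weakly, with $\nu$ finite and nonzero. This covers $M\propto T$, and also $M\gg T$ with couplings of order $\sqrt{T/M}$. It makes $\Theta_t$ uniformly bounded. Put

$$a(g)=\frac1{2(1-g)}\ \ (g<1),\qquad a(g)=\infty\ \ (g\ge1),\qquad \Lambda=\int a\,d\nu,\qquad \Lambda_T=\int a\,d\nu_T.$$

Below, $E_t$ is the expectation given the state at time $t$, and $\Delta$ is a one step increment. The constant $K$ is independent of $T$ and $M$ and may change from line to line.

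We repeatedly use Burkholder's bound $\|\sum d_j\|_p^2\le K_p\sum\|d_j\|_p^2$ for martingale differences, $p\ge2$. With independence and symmetry it gives

$$\begin{gathered}E_t|r|^p\le KS^{p/2},\qquad E_t[x_kr]=g_km(C_k),\qquad E_t[x_k^2r^2]=S+O(v(C_k)),\\ E_t[x_k^3r^3]=O(S),\qquad E_t[x_jx_kr^2]=O(1)\quad(j\ne k).\end{gathered} \tag{2}$$

In a stationary state, $C_{k,t}=\epsilon\sum_{j\ge1}\alpha^{j-1}x_{k,t-j}r_{t-j}$. Separating each term into its conditional mean and a martingale difference yields

$$\|C_k\|_p\le g_k\|m(C_k)\|_p+K\|\Theta\|_{p/2}^{1/2}\le K. \tag{3}$$

The same argument bounds the moments of the chain started at zero. Since the chain is Feller, stationary laws exist. Sections III and IV apply to any choice of them.

## III. Analytic results: spontaneous appearance of a temperature

### A. A Langevin equation with self-consistent noise

If every estimate were in equilibrium at temperature $\theta$, the resulting trades would produce the temperature

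$$F(\theta)=\int\langle v\rangle_{g,\theta}\,\nu(dg).$$

*The ratio $F(\theta)/\theta$ decreases strictly from $\Lambda$ to $0$.* To see this, consider $y=|c|/\sqrt\theta$. The logarithmic derivative of its density is

$$2y\left[g\,\frac{m(\sqrt\theta y)}{\sqrt\theta y}-1\right],$$

so $y$ is stochastically nonincreasing in $\theta$ and nondecreasing in $g$. The function $v(\sqrt\theta y)/\theta$ is nondecreasing in $y$ and strictly decreasing in $\theta$. This proves the monotonicity.

As $\theta\to0$, dominated convergence gives $\langle v\rangle_{g,\theta}/\theta\to a(g)$ for $g<1$. Monotonicity in $g$ extends this to $g\ge1$, and monotone convergence gives the limit $\Lambda$. The limit at infinity is zero because $v$ is bounded.

We therefore define $\Theta^*=0$ if $\Lambda\le1$. Otherwise $\Theta^*$ is the unique positive solution of

$$\Theta^*=F(\Theta^*). \tag{4}$$

**Theorem 1.** *In the stationary state, $S_t/T\to\Theta^*$ in every $L^p$, $p<\infty$. If $\Lambda>1$, take finitely many sources whose couplings converge. Their estimates $C_{k,\lfloor sT\rfloor}$ converge in law to independent stationary solutions of*

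$$dX=-V_g'(X)\,ds+\sqrt{\Theta^*}\,dW, \tag{5}$$

*each with its limiting coupling $g$.*

The proof occupies the rest of this section.

### B. A two-temperature inequality

In a double well, heating pushes probability both towards the barrier and away from it. It therefore has no definite effect on $\langle v\rangle$. We separate the two effects. On $c\ge0$ let

$$U=\begin{cases}2V_g/\theta_1,&c\le C^*,\\ 2V_g/\theta_2,&c\ge C^*,\end{cases}\qquad \rho=e^{-U},\qquad f_g(\theta_1,\theta_2)=\frac{\int_0^\infty v\rho}{\int_0^\infty\rho}.$$

**Lemma 1.** *If $0<\theta<\theta'$, then $f_g(\theta,\theta')<(\theta'/\theta)\,f_g(\theta',\theta)$.*

*Proof.* Follow the path $(\theta_1,\theta_2)=(\theta'e^{-s},\theta e^s)$ for $0\le s\le\ln(\theta'/\theta)$. Let $\tilde U=\operatorname{sign}(c-C^*)\,U$, which is strictly increasing. With averages taken under $\rho$,

$$\frac{d\ln f_g}{ds}=\frac{\langle v\tilde U\rangle}{\langle v\rangle}-\langle\tilde U\rangle<\frac{\langle c^2\tilde U\rangle}{\langle c^2\rangle}-\langle\tilde U\rangle,$$

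because $v/c^2$ decreases strictly. It suffices to prove

$$\operatorname{Cov}(c^2,\tilde U)\le\langle c^2\rangle. \tag{6}$$

*Reduction.* Let $E_o$ be the average conditional on $y=c-C^*\ge0$. In that region $U'$ is convex and vanishes at $y=0$. Hence $yU'/2-U$ is nonnegative and nondecreasing. Integration by parts gives $E_o[yU']=1$ and $E_o[c^2yU']=E_o[c^2+2cy]$. Since nondecreasing functions are nonnegatively correlated,

$$E_oU\le\tfrac12,\qquad \operatorname{Cov}_o(c^2,U)\le E_o[cy]. \tag{7}$$

This proves (6) if $C^*=0$. Otherwise rescale $c$ so that $C^*=1$, and set

$$A_j=\int_0^1c^j\rho,\qquad B_j=\int_1^\infty c^j\rho,\qquad z=A_2/A_0\le\bar z=\langle c^2\rangle,$$

$$J=\int_0^1(z-c^2)U\rho,\qquad D=\int_0^1(\tfrac12+U)\rho.$$

By (7),

$$\begin{aligned}(A_0+B_0)\operatorname{Cov}(c^2,\tilde U)&=\int_0^1(\bar z-c^2)(E_oU+U)\rho+B_0\operatorname{Cov}_o(c^2,U)\\&\le J+(\bar z-z)D+B_2-B_1.\end{aligned}$$

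Thus (6) follows from the two bounds

$$J\le A_2,\qquad(\bar z-z)D\le B_1. \tag{8}$$

*First bound.* On $[0,1]$, $\rho$ increases and $|U'|/c$ decreases. For $s<c$ we therefore have $U(s)-U(c)\ge|U'(c)|(c^2-s^2)/(2c)$. With $Q(c)=\int_0^c\rho$ and $t=c|U'(c)|/2$, this gives

$$\frac{|U'|Q}{\rho}\le2te^{-t}\int_0^1e^{tw^2}dw=2e^{-t}\sum_{j\ge1}\frac j{2j-1}\frac{t^j}{j!}\le\frac43.$$

For the last inequality, the series minus $\frac23e^t$ is at most $(t-2)/3-t^3/90-t^4/252$. This is negative for $t\le2$. For $t\ge2$ use $t^3/90+t^4/252\ge t^3/81$ and $t^3\ge27(t-2)$.

Since $\rho$ increases, $\int_0^cs^2\rho\ge c^2Q/3$, and in particular $z\ge1/3$. Integrating by parts,

$$J=\int_0^1|U'(c)|\int_0^c(z-s^2)\rho(s)\,ds\,dc\le\frac43\int_0^1\Big(z-\frac{c^2}3\Big)\rho=\frac89A_2.$$

*Second bound.* The monotonicity of $|U'|/c$ also gives $U\le|U'|(1-c^2)/(2c)$ on $(0,1]$. Hence

$$\int_0^1c^2U\rho\le\frac12\int_0^1c(1-c^2)\rho'=\frac{3A_2-A_0}2.$$

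Combining this with $z\int_0^1U\rho=J+\int_0^1c^2U\rho$, we get

$$(1-z)D\le A_0(1-z)\Big(\frac{26}9-\frac1{2z}\Big)\le A_0\Big(\frac{61}{18}-\frac{2\sqrt{13}}3\Big)<A_0. \tag{9}$$

Also $D\le\max_{U\ge0}(\frac12+U)e^{-U}=e^{-1/2}<\pi/4$.

In the outer region $U/y^2$ is nondecreasing. So $\rho-e^{-\pi y^2/(4B_0^2)}$, whose integral over $y\ge0$ vanishes, can change sign only from $+$ to $-$. It follows that $E_oy\le2B_0/\pi$ and $E_oy^2\le2B_0^2/\pi$. Since $\rho\le1$, we also have $E_oy\ge B_0/2$. Therefore

$$E_oc^2-1\le\frac4\pi B_0\Big(1+\frac{B_0}2\Big)\le\frac4\pi B_1.$$

With (9) this gives $D(E_oc^2-z)\le A_0+B_1$. Finally, as $B_0\le B_1$,

$$(\bar z-z)D=\frac{B_0\,D\,(E_oc^2-z)}{A_0+B_0}\le\frac{B_0(A_0+B_1)}{A_0+B_0}\le B_1.\qquad\blacksquare$$

### C. Instability of the quiet state

We next construct a collective variable whose drift is almost explicit. Fix $g_0<1$, and put

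$$\tilde g_k=\min(g_k,g_0),\qquad a_k=a(\tilde g_k),\qquad \tilde\Lambda_T=\epsilon\sum_k g_k^2a_k.$$

Define

$$u_k(c)=\int_0^c\frac{\chi(s)v(s)}{s-\tilde g_km(s)}\,ds,\qquad Y=\sigma^2+\sum_kg_k^2u_k(C_k).$$

We use two choices of $\chi$. One is $\chi\equiv1$. The other is a smooth even cutoff, nonincreasing in $|s|$, equal to $1$ for $|s|\le1$ and to $0$ for $|s|\ge2$.

The denominator divided by $s$ lies in $[1-g_0,1]$. Differentiating and using $cv'\le2v$, we find

$$u_k'^2+|cu_k'|+c^2|u_k''|\le Kv,\qquad(1+|c|)|u_k'''|+|u_k''''|\le K,\qquad v/K\le u_k\le Kc^2.$$

So $Y\ge S/K$. With the cutoff, also $Y\le KS$.

Let $n_k=a_k-u_k''/2$. The ratio $u_k'/c$ is nonincreasing on $c>0$, whence $u_k''\le u_k'/c\le2a_kv/c^2$. Together with an expansion at zero, this gives

$$v/K\le n_k\le Kv,\qquad n_k(c)=6\gamma(2-\tilde g_k)a_k^2c^2+O(c^4). \tag{10}$$

Split one step into the contraction $c\to\alpha c$ and the kick $\epsilon x_kr$. Expand the first to first order and the second to third order. By (2) and the derivative bounds,

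$$E_t\Delta u_k=\epsilon\,b_{g_k}u_k'+\tfrac12\epsilon^2Su_k''+O(\epsilon^2v(C_k)+\epsilon^3S).$$

Since $b_{g_k}u_k'\ge-v$, summation gives

$$E_t\Delta Y\ge\epsilon\mathcal D,\qquad\mathcal D=\sigma^2+S\Big[\tilde\Lambda_T-1-\epsilon\sum_kg_k^2n_k(C_k)+O(\epsilon)\Big]. \tag{11}$$

Equality holds if $\chi\equiv1$ and all $g_k\le g_0$. The same splitting gives

$$\Delta Y=O(\epsilon S)+\epsilon r\sum_kg_k^2u_k'(\alpha C_k)x_k+O\Big(\epsilon^2r^2\sum_kg_k^2x_k^2\Big).$$

As $\sum g_k^4u_k'^2\le KS$, we obtain

$$E_t|\Delta Y|^p\le K(\epsilon S)^p. \tag{12}$$

**Lemma 2.** *If $\ell=\tilde\Lambda_T-1>0$, then in the stationary state*

$$P(\Theta\le\ell/K)\le K\epsilon/\ell. \tag{13}$$

*Proof.* Use the cutoff, so that $Y$ and $S$ are comparable. By (10) and (11), $E_t\Delta Y\ge\epsilon S(\ell-K\epsilon S)$. Hence $E_t\Delta Y\ge\epsilon\ell Y/K$ for $Y\le2y_1$, where $y_1$ is a small constant times $\ell T$.

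Take $f$ with $f'(y)=\chi(y/y_1)/y$, so that $|f''|\le K/y^2$. On the event $|\Delta Y|\le Y/2$, the Taylor remainder of $f(Y+\Delta Y)$ has mean $O(\epsilon^2)$ by (12). The complementary event has probability $O(\epsilon^4)$, and there the remainder is at most $K\ln T+|\Delta Y|/Y$. Thus

$$E_t\Delta f(Y)\ge(\epsilon\ell/K)\,\mathbf 1_{\{Y\le y_1\}}-K\epsilon^2.$$

The left side has stationary mean zero, which proves (13). $\blacksquare$

### D. Selection of the stationary state

We now prove Theorem 1.

*The limit equation.* Consider the stationary process

$$\mu^T_s=\epsilon\sum_kg_k^2\,\delta_{(g_k,\,C_{k,\lfloor sT\rfloor})},\qquad s\in\mathbb R.$$

Let $f(g,c)$ be smooth, with bounded $c$-derivatives of orders one to three. By (2) and (3),

$$E_t\Delta\mu^T(f)=\epsilon\,\mu^T\big(b_gf'+\tfrac12\Theta f''\big)+O_{L^1}(\epsilon^{3/2}),\qquad\|\Delta\mu^T(f)\|_2\le K\epsilon. \tag{14}$$

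For the second bound, the term linear in the kicks is $\epsilon^2r\sum g_k^2f'x_k$. Both $r$ and the sum have $L^4$ norm $O(\sqrt T)$.

On bounded intervals of $s$, the martingale part of $\mu^T_s(f)$ is therefore $O(\sqrt\epsilon)$. Its drift density is bounded in $L^2$, up to a negligible error. The choice $f=\sqrt{1+c^2}$ gives compact containment, so the processes are tight.

Every limit has continuous paths, $g$-marginal $\nu$, and $E\mu_s(c^2)\le K$. Almost surely it is a weak solution, for all real $s$, of

$$\partial_s\mu=-\partial_c(b_g\mu)+\tfrac12\Theta(s)\,\partial_c^2\mu,\qquad\Theta(s)=\mu_s(v). \tag{15}$$

Fix such a path, and let $\Theta_-=\inf_s\Theta(s)$ and $\Theta_+=\sup_s\Theta(s)$. By Fatou's lemma, $\mu_s(c^2)$ is bounded along some sequence $s_n\to-\infty$.

*The case $\Lambda>1$.* Choose $g_0$ so that $\lim\tilde\Lambda_T>1$. Lemma 2 and the continuity of paths give $\Theta_->0$.

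Once $\Theta(\cdot)$ is given, (15) is a linear Fokker–Planck equation with Lipschitz drift. Its solution is the law of $dX=b_g(X)\,ds+\sqrt{\Theta(s)}\,dW$. Fix $s_*$ and set $w_g(s,c)=E[v(X_{s_*})\mid X_s=c]$ for $s\le s_*$. Then $w_g$ is smooth and even in $c$, and

$$\Theta(s_*)=\int w_g(s,c)\,\mu_s(dg,dc). \tag{16}$$

Drive two solutions $X,X'$, started at $0\le c<c'$, with the same noise. Then $|X|<X'$ until the first time that $X=-X'$. After that time their absolute values have the same law. Consequently

$$0\le w_g(s,c')-w_g(s,c)\le\|v\|_\infty\,P(X'>0\text{ on }[s,s_*]).$$

The right side vanishes as $s\to-\infty$. Indeed, the generator applied to $c+L(1-e^{-Nc})$ is at most $-1$ on $c>0$, if first $N$ and then $L$ are taken large. So $X'$ reaches zero in bounded mean time. Thus $w_g$ is nondecreasing in $|c|$, and it forgets $c$ as $s\to-\infty$.

The density of Section III B obeys $\rho'=2b_g\rho/\theta(c)$, where $\theta(c)=\theta_1$ if $b_g>0$ and $\theta(c)=\theta_2$ if $b_g<0$. The backward equation and an integration by parts give

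$$\frac d{ds}\int_0^\infty w_g\,\rho=\int_0^\infty(\partial_cw_g)\,b_g\Big(\frac{\Theta(s)}{\theta(c)}-1\Big)\rho.$$

This is nonnegative for $(\theta_1,\theta_2)=(\Theta_-,\Theta_+)$, and nonpositive for the opposite order. Since $w_g(s_*,\cdot)=v$, all limit points of $w_g(s,0)$ as $s\to-\infty$ lie between $f_g(\Theta_+,\Theta_-)$ and $f_g(\Theta_-,\Theta_+)$.

Insert this in (16) along $s_n$, where the $\mu_{s_n}$ are tight. As $s_*$ is arbitrary,

$$\Theta_+\le\int f_g(\Theta_-,\Theta_+)\,d\nu,\qquad\Theta_-\ge\int f_g(\Theta_+,\Theta_-)\,d\nu. \tag{17}$$

If $\Theta_-<\Theta_+$, Lemma 1 turns (17) into $\Theta_+<\Theta_+$. So $\Theta$ is a positive constant, and (17) reduces to (4).

*The case $\Lambda\le1$.* Now $g<1$ for $\nu$-almost every $g$. The function $w_g$ forgets $c$ because $b_g'\le g-1<0$, and $f_g$ depends only on $\theta_2$. The first bound in (17) therefore needs no lower bound on $\Theta$. If $\Theta_+>0$, it reads $\Theta_+\le F(\Theta_+)<\Lambda\Theta_+$, which is impossible.

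In both cases $\Theta_t\to\Theta^*$ in probability, and in $L^p$ by boundedness.

*Individual sources.* By (2) and (3), the increments of finitely many estimates have conditional means $\epsilon b_{g_k}$ and covariances $\epsilon\Theta^*\delta_{jk}+o_{L^1}(\epsilon)$. Their fourth moments are $O(\epsilon^2)$. The rescaled processes are thus tight, and every limit solves the martingale problem for independent copies of (5); see [12, Ch. 7]. This diffusion has a unique stationary law, the product of the Gibbs measures. $\blacksquare$

## IV. The quiet phase and the critical region

### A. A quadratic equation for the variance

For $\Lambda\le1$, Theorem 1 says only that $S=o(T)$. The following result gives its exact size, whatever the rate and the side from which $\Lambda_T$ approaches its limit.

**Theorem 2.** *Suppose $\bar g<1$ and $\Lambda\le1$. Let $S^*$ be the positive root of*

$$\frac\Gamma T\,S^{*2}+(1-\Lambda_T)\,S^*=\sigma^2,\qquad\Gamma=\frac{3\gamma}4\int\frac{2-g}{(1-g)^3}\,\nu(dg). \tag{18}$$

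*In the stationary state, $S_t/S^*\to1$ in every $L^p$, $p<\infty$.*

*Proof.* Use $Y$ with $\chi\equiv1$ and $g_0=\bar g$, so that (11) is an equality. Put

$$\xi=S/S^*,\qquad R=\Gamma\epsilon S^{*2},\qquad D^*=\sigma^2+R.$$

Then $(\Lambda_T-1)S^*=R-\sigma^2$ and $\epsilon S^*\le K\sqrt\epsilon\,D^*$. Also $\epsilon S^*\to0$, because $\Lambda\le1$.

*Moments.* Since $|m(c)|\le|c|$, (3) gives $\|C_k^2\|_p\le K\epsilon\|S\|_p$. Hence $\|Y\|_p\le K\|S\|_p$. By (10), for large $T$,

$$\mathcal D\le\sigma^2(1-\xi)+R(\xi-\xi^2/K)+K\epsilon S^*\xi\le D^*(K-\xi/2).$$

Expand the identity $E\Delta(Y^p)=0$ for $p\ge2$. By (12) the remainder is at most $K\epsilon^2E[SY^{p-1}]$, which is absorbed by the term in $\xi$. We obtain

$$E[SY^{p-1}]\le KS^*E[Y^{p-1}].$$

The left side is at least $E[S^p]/K$, and the right side is at most $KS^*\|S\|_p^{p-1}$. Therefore

$$\|S\|_p\le KS^*,\qquad\|C_k^2\|_p\le K\epsilon S^*. \tag{19}$$

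The errors below are estimated in $L^2$. By (19) and interpolation they are small in every $L^p$.

*Local equilibrium.* Equation (1) gives

$$E_tC_{k,t+1}^2=(1-\epsilon/a_k)C_{k,t}^2+\epsilon^2S_t+O(\epsilon C_{k,t}^4+\epsilon^2C_{k,t}^2).$$

Let $d_k$ be bounded deterministic weights. The random part of $\sum g_k^2d_kC_{k,t+1}^2$ is

$$2\alpha\epsilon r\sum_kg_k^2d_kC_kx_k+\epsilon^2r^2\sum_kg_k^2d_kx_k^2,$$

whose norm is at most $K\epsilon S^*\max|d_k|$.

Iterate backwards in time. The weights decay on the scale $T$. The martingale differences are orthogonal and sum to $O(\sqrt\epsilon S^*)$. The other errors sum to $O(\epsilon S^{*2})$. Thus

$$\sum_kg_k^2d_kC_{k,t}^2=\sum_{j\ge1}\kappa_j^d\,S_{t-j}+o(S^*),\qquad\kappa_j^d=\epsilon^2\sum_kg_k^2d_k(1-\epsilon/a_k)^{j-1}. \tag{20}$$

For $d\equiv1$ this reads $S_t=\sigma^2+\sum_j\kappa_j^1S_{t-j}+o(S^*)$, with $\sum_j\kappa_j^1=\Lambda_T$. Taking the covariance with $S_t$ gives

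$$\tfrac12\sum_j\kappa_j^1\,E(S_t-S_{t-j})^2=(\Lambda_T-1)\operatorname{Var}S+o(S^{*2})\le o(S^{*2}).$$

Since $|\kappa_j^d|\le K\kappa_j^1$, we may replace $S_{t-j}$ by $S_t$ in (20):

$$\sum_kg_k^2d_kC_k^2=S\,\epsilon\sum_kg_k^2d_ka_k+o(S^*). \tag{21}$$

*Concentration.* Apply (21) to (10) and to $u_k=a_kc^2+O(c^4)$. With $\kappa=\int a^2d\nu>0$,

$$Y-\sigma^2=\kappa S^*\,(\xi+o(1)),\qquad\mathcal D=(1-\xi)(\sigma^2+R\xi)+o(D^*).$$

Stationarity of $(Y-\sigma^2-\kappa S^*)^2$, together with (12), then yields

$$E\big[(1-\xi)^2(\sigma^2+R\xi)\big]=o(\sigma^2+R). \tag{22}$$

Along a subsequence where $R$ is bounded, (22) gives $\xi\to1$ in probability.

Along one where $R\to\infty$, we have $\Lambda_T-1\sim\Gamma\epsilon S^*\gg\sqrt\epsilon$. Lemma 2 then gives $P(\xi\le1/K)\to0$, and (22) again forces $\xi\to1$. Convergence in $L^p$ follows from (19). $\blacksquare$

### B. Consequences for the volatility

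Under the assumptions of Theorem 2, the variance $E[r^2]=E[S]$ tends to $\sigma^2/(1-\Lambda)$ when $\Lambda<1$. Adding up independent one-source contributions would give $\sigma^2(1+\Lambda)$ and miss the transition. The fivefold excess volatility quoted in [1] corresponds to $\Lambda=24/25$, and requires no convention at all.

The critical window has width $T^{-1/2}$. If $\Lambda_T=1+y/\sqrt T$, then

$$E[r^2]\sim\sqrt T\;\frac{y+\sqrt{y^2+4\Gamma\sigma^2}}{2\Gamma}.$$

For $\Lambda>1$ the variance is asymptotic to $\Theta^*T$, and $\sigma$ does not enter (4). The volatility then sustains itself. In all these cases, the share $1-\sigma^2/S$ of the variance that is generated by the feedback tends to $\min(\Lambda,1)$.

For equal couplings and $M/T\to q$, the threshold is

$$g_c=\frac2{1+\sqrt{1+2q}}<1.$$

It equals $\sqrt3-1\approx0.73$ at $q=1$, and behaves as $\sqrt{2/q}$ for large $q$. An arbitrarily weak feedback per signal is thus destabilizing if enough signals are watched.

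## V. The lifetime of conventions

### A. An Arrhenius law

Let all couplings equal $g>1$. If $M/T\to q>0$, then $\Lambda=\infty$. By Theorem 1 each estimate then moves between the wells on the time scale $T$, and there is no exponentially long time.

Long lived conventions return when $M\ll T$. Start every estimate at $\pm C^*$, with $C_{1,0}=C^*$. Let $\tau$ be the first time that $C_{1,t}\le-C^*$. We drop the index $g$, so that the barrier is $V(0)$.

**Theorem 3.** *If $M\to\infty$ and $M/T\to0$, then*

$$\frac MT\,\ln\frac\tau T\longrightarrow\frac{2V(0)}{g^2v(C^*)}\qquad\text{in probability.} \tag{23}$$

The outside noise $\sigma$ has disappeared from the exponent. As $g\downarrow1$ we have $v(C^*)\sim(g-1)/\gamma$ and $V(0)\sim(g-1)^2/(4\gamma)$. The limit in (23) is then asymptotic to $(g-1)/2$, whatever the demand function.

For the proof, put $\theta=\epsilon M$ and $\Theta_0=\theta g^2v(C^*)$, and fix a small $\eta>0$. Conditionally on the past, $\hat r=|r|/\sqrt M$ is uniformly sub-Gaussian.

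### B. The temperature stays fixed for exponentially long times

Let $\psi$ be smooth and even, equal to $(c^2-C^{*2})^4$ on $[0,2C^*]$, with $\psi'>0$ beyond $2C^*$ and $\psi'$ constant for large $c$. Then $b\psi'\le0$ and $\psi'^2\le K|b\psi'|$.

Set $\Phi=\sum_k\psi(C_k)$, and let $\zeta$ be the first time that $\Phi>2\delta M$. Since $|v-v(C^*)|\le K\psi^{1/4}$, we can choose $\delta>0$ so that, for large $M$,

$$|\Theta_t/\Theta_0-1|\le\eta\qquad(t<\zeta).$$

For such temperatures,

$$\tfrac12b\psi'+\tfrac12\Theta\psi''\le-\theta\psi/K+K\theta^2. \tag{24}$$

Near $c=0$ this holds because $\psi''(0)<0$. Near the wells, with $y=|c|-C^*$, the left side is at most $-y^4/K+K\theta y^2$. Elsewhere $b\psi'\le-(1+\psi)/K$.

Let $\lambda=\beta/\theta$, with $\beta$ a small constant. The random part of $\lambda\Delta\Phi$ is $Z_1+Z_2$, where

$$Z_1=\lambda\epsilon r\sum_k\psi'(\alpha C_k)x_k,\qquad|Z_2|\le K\beta\min\big(\epsilon\hat r^2|x|^2,\ \hat r|x|\big),$$

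and $|x|$ is the Euclidean norm of the signals.

We have $|x|\le K\sqrt M+x'$, with $x'\ge0$ uniformly sub-Gaussian. Hence $|Z_2|\le K\beta(\theta\hat r^2+\hat rx')$. Both $Z_i$ therefore have sub-exponential norm $O(\beta)$. Moreover, conditionally on the past,

$$\|Z_1\|_4^2\le K\beta\lambda\epsilon\sum_k\psi'(\alpha C_k)^2,\qquad\|Z_2\|_4\le K\theta.$$

Taylor's formula gives $E_t\Delta\psi(C_k)=\epsilon[b\psi'+\Theta\psi''/2+o(\theta)]$, uniformly in the state. We now use $Ee^Z\le1+E[Z^2e^{|Z|}]$ for centred $Z$. For small $\beta$ and $t<\zeta$, (24) gives

$$\ln E_te^{\lambda\Delta\Phi}\le\lambda\epsilon\sum_k\Big[b\psi'+\tfrac12\Theta\psi''+K\beta\psi'^2+o(\theta)\Big]\le\beta\theta\Big[-\frac\Phi{KM}+o(1)\Big].$$

This is negative when $\Phi\ge\delta M$, and at most $\ln2$ otherwise. So $e^{\lambda\Phi_t}-2te^{\lambda\delta M}$, stopped at $\zeta$, is a supermartingale. It follows that

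$$P(\zeta\le n)\le(1+2n)\,e^{-\beta\delta T}. \tag{25}$$

Since $1/\theta=o(T)$, this vanishes for all $n\le Te^{K/\theta}$.

### C. Crossing the barrier

Let $H$ be smooth with $H''$ compactly supported, and let $\lambda$ now be any number of order $1/\theta$. The kick changes $\lambda H(C_1)$ by a variable of sub-exponential norm $O(M^{-1/2})$. Expanding its generating function to second order leaves an error $O(M^{-3/2})=o(\lambda\epsilon)$. By (2), uniformly in the state,

$$\ln E_te^{\lambda\Delta H(C_1)}=\lambda\epsilon\big[bH'+\tfrac12\lambda\Theta H'^2+o(1)\big]. \tag{26}$$

*Lower bound.* Take $\lambda=2(1-2\eta)/\Theta_0$. Let $H=V$ on $[\eta,2C^*]$. Extend it so that it is nonincreasing to the left and satisfies $1/K\le H'\le V'$ to the right.

Before $\zeta$, and for $C_1>\eta$, the bracket in (26) is at most $-\eta H'^2+o(1)$. It is negative unless $|C_1-C^*|\le\eta$. In that case the mean increment of $e^{\lambda H}$ is at most $\lambda\epsilon e^{K\lambda\eta^2}$. Stopping when $C_1\le\eta$ gives

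$$P(\tau\le n\wedge\zeta)\le\big(1+n\lambda\epsilon\,e^{K\lambda\eta^2}\big)\,e^{-\lambda V(\eta)}. \tag{27}$$

*Upper bound.* Take $\lambda=2(1+2\eta)/\Theta_0$. Choose $H$ with $H(C^*)=0$ and $\sup H\le V(0)+K\eta$, such that

$$\max(b,0)+\eta\le-H'\le\max(b,0)+2\eta\qquad\text{on }[-C^*,\infty).$$

Before $\tau\wedge\zeta$, the bracket in (26) is at least $\eta^2/2$.

Also $E_t\Delta(C_1^2)\le\epsilon(L^2-1-C_1^2)$ for a constant $L$, and $H\ge-2\eta L$ on $[-C^*,L]$. Since $\lambda\to\infty$, the variable $e^{\lambda(H(C_1)+2\eta L)}-C_1^2$ has mean increment at least $\epsilon$ before $\tau\wedge\zeta$. It is bounded above, so

$$E[\tau\wedge\zeta]\le T\big(e^{\lambda(V(0)+K\eta)}+C^{*2}\big). \tag{28}$$

The constants $K$ in (27) and (28) do not depend on $\eta$. Combine these bounds with (25) and Markov's inequality, and let $\eta\to0$. We obtain $\Theta_0\ln(\tau/T)\to2V(0)$ in probability, which is (23). $\blacksquare$

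## VI. Conclusion and perspectives

The threshold $g=1$ and the switching time exponential in $T$ describe a market that watches few signals. With many signals, the exponent is proportional to $T/M$. Once $M$ is comparable to $T$, the instability is collective and is located at $\Lambda=1$. Beyond it, spurious correlations of order one appear even for couplings well below one, and they are renewed on the time scale of the memory. These statements hold for the original recursion (1), with its full saturating demand.

Several cases remain open. We assumed independent external signals with light tails and no true predictive power, so price based strategies are not covered. If $\Lambda\le1$ while some couplings approach or exceed one, we have proved only that $S=o(T)$. Theorem 3 gives the exponent of the lifetime but not its prefactor. Finally, one could let the couplings respond to past profits, as proposed in [1], and ask whether the market then drives itself towards $\Lambda=1$.
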